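\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\K}{\mathsf{K}}
\newcommand{\KA}{\mathsf{KA}}
\newcommand{\KAT}{\mathsf{KAT}}
\newcommand{\dKA}{\mathsf{dKA}}
\newcommand{\aKA}{\mathsf{aKA}}
\newcommand{\dKAT}{\mathsf{dKAT}}
\newcommand{\aKAT}{\mathsf{aKAT}}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\EXPTIME}{\mathrm{EXPTIME}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\cod}{\mathsf{r}}
\newcommand{\cv}{{\smallsmile}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\RE}{\mathbb{RE}}
\newcommand{\ta}{\mathtt{a}}
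\newcommand{\tb}{\mathtt{b}}
\newcommand{\tp}{\mathtt{p}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\xto}{\xrightarrow}

\title{Kleene Algebra with Dynamic Tests:\\ Completeness without Negation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Kozen's axioms for Kleene algebra and the five domain axioms of Desharnais and Struth are complete for binary relations. Earlier completeness results for this signature allow antidomain in derivations, omit the star, or use infinitary axioms. Our theorem remains true under any finite set of inequalities between tests, and after adding Boolean tests, antidomain, codomain or converse. It follows that antidomain is conservative over domain, that the equational theory of all Kleene algebras with domain is $\PSPACE$-complete, and that assumptions of the form $e=0$ can be eliminated.
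\end{abstract}

\section{Introduction}

Kleene algebra with tests ($\KAT$) \cite{Kozen1997} combines the algebra of regular programs ($\KA$) \cite{Kozen1994} with a Boolean algebra of conditions. In Kleene algebra with domain ($\dKA$) \cite{DMS2006,DS2011}, conditions are built from programs: the \emph{domain} of a program tests whether it has a terminating run. The \emph{antidomain} of a program is the negation of this test. Domain without antidomain is much weaker, since its tests form only a distributive lattice.

Sedl\'ar \cite{Sedlar2023a,Sedlar2023b}, building on Hollenberg \cite{Hollenberg1998}, proved that $\aKAT$, which has Boolean tests, domain and antidomain, is complete for relational models and for guarded-language models, and that it is $\EXPTIME$-complete. He also obtained completeness for $\dKA$ and for its extension $\dKAT$ with Boolean tests. However, these two theories are defined in \cite{Sedlar2023b} as restrictions of the theory of $\aKAT$, so the derivation of an equation about domain may pass through antidomain. Whether the domain axioms suffice by themselves is a different question. McLean \cite{McLean2020}, using work of Mbacke \cite{Mbacke2018}, showed that they do in the absence of the star, and Mbacke's treatment of the star relies on infinitary continuity axioms. More recently, Nakamura \cite{Nakamura2026a} proved that \emph{relational} validity is $\PSPACE$-complete for domain, even with Boolean tests, codomain and converse. That result gives a decision procedure but no axioms. To our knowledge, no finitary axiomatization in the signature of $\dKA$ was known to be complete.

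We show that the usual axioms are complete, and we strengthen the completeness theorem of \cite{Sedlar2023b} in three ways (Theorems \ref{thm:RC} and \ref{thm:converse}). (i) Every system is complete \emph{with its own axioms}, so that derivations never leave the language of the system. (ii) Completeness holds under any finite set of \emph{hypotheses} $\phi\le\psi$ between tests. (iii) The language may also contain \emph{codomain} or \emph{converse}. Without converse, finite models suffice and there is a matching guarded-language theorem. As an application, we answer the second question in the conclusion of \cite{Sedlar2023b}: assumptions $e=0$ can be eliminated in $\dKA$, $\dKAT$, $\aKA$ and $\aKAT$.

The proofs in \cite{KozenSmith1997,Hollenberg1998,Sedlar2023b} guard each action by Boolean atoms and then appeal to the completeness of $\KA$ or $\KAT$. They work because distinct atoms have product $0$. We keep this plan but use join-irreducible tests, much as prime filters are used in positive modal logic \cite{Dunn1995}. These tests overlap, so strengthening one guard can force changes arbitrarily far away, in both directions. Our main technical result, Proposition \ref{prop:closure}, shows that the finitary star axioms are enough to control this. It holds for every finite lattice of tests in every Kleene algebra.

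Several other results are close to ours. Pous, Rot and Wagemaker \cite{PRW2024} prove completeness for $\KA$ with a distributive lattice of tests and for $\KAT$ with converse; their tests are not built from programs. $\KA$ with converse was axiomatized by \'Esik and Bern\'atsky \cite{EB1995}. Nakamura \cite{Nakamura2026b} axiomatizes lookahead over finite linear orders in a variant of Propositional Dynamic Logic ($\PDL$), which has negation. Our canonical model generalizes that of Kozen and Parikh \cite{KozenParikh1981}. For converse we borrow the idea of summarizing the detours of a two-way automaton by pairs of states \cite{Shepherdson1959} and of treating such detours as tests \cite{GLL2009,Nakamura2026a}.

Sections \ref{sec:syntax} and \ref{sec:models} define the systems and their relational models. Section \ref{sec:lattices} contains the algebraic core of the argument. Language completeness is proved in Section \ref{sec:language}, relational completeness in Section \ref{sec:relational}, and converse is added in Section \ref{sec:converse}. Section \ref{sec:fragments} draws the consequences for fragments and complexity. Two proofs are placed in the appendix.

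\section{Dynamic tests}\label{sec:syntax}

This section defines twelve languages (Sect.~\ref{sec:languages}) and gives each of them its own equational theory (Sect.~\ref{sec:theories}).

\subsection{Languages}\label{sec:languages}

Fix disjoint countably infinite sets $\Sigma$ of action letters and $\Pi$ of propositional letters. As in \cite{Sedlar2023b}, $e^\top$ is the domain of $e$ and $e^\bot$ is its antidomain.

\begin{definition}
The \emph{expressions} of $\dKA$ are given by
\[ e,f ::= \ta\in\Sigma \mid 0 \mid 1 \mid e+f \mid e\cdot f \mid e^* \mid e^\top . \]
The system $\dKAT$ adds constants $\tp$ and $\tp^\bot$ for $\tp\in\Pi$. The system $\aKA$ adds to $\dKA$ the operator $e^\bot$, and $\aKAT$ adds to $\aKA$ the constants $\tp\in\Pi$. For each of these four systems $\K$, the system $\K^{\mathsf r}$ has in addition the \emph{codomain} operator $e^\cod$, and $\K^{\mathsf c}$ has instead the \emph{converse} operator $e^\cv$.
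\end{definition}

In $\K^{\mathsf c}$, codomain can be expressed as $e^{\cv\top}$. We always count $\tp$ as a subexpression of $\tp^\bot$.

\begin{definition}
A \emph{parameter} is an expression of the form $\tp$, $e^\top$, $e^\bot$ or $e^\cod$. A \emph{formula} is built from parameters, $0$ and $1$ by $+$ and $\cdot$. A \emph{hypothesis} is an inequality $\phi\le\psi$ between formulas.
\end{definition}

For example, $e^\top\le 0$ says that $e=0$, and $1\le e^\top$ says that $e$ is total. The hypothesis $(\phi e)^\cod\le\psi$ is a Hoare triple, and $\psi\le(\phi e)^\cod$ is an incorrectness triple.

\subsection{Equational theories}\label{sec:theories}

We write $x\le y$ for $x+y=y$. A \emph{Kleene algebra} is an idempotent semiring with an operation $^*$ such that $1+xx^*\le x^*$, $1+x^*x\le x^*$ and
\begin{equation}\label{eq:induction}
y+xz\le z\implies x^*y\le z,\qquad\quad y+zx\le z\implies yx^*\le z .
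\end{equation}

\begin{definition}\label{def:congruence}
Let $\K$ be one of the twelve systems and $\Delta$ a finite set of hypotheses in its language. Then $\equiv_{\K,\Delta}$ is the least congruence on the expressions of $\K$ whose quotient is a Kleene algebra, satisfies $\Delta$, and satisfies all instances of the following axioms that belong to the language of $\K$:
\begin{gather}
e\le e^\top e,\quad (ef)^\top=(ef^\top)^\top,\quad e^\top\le 1,\quad 0^\top=0,\quad (e+f)^\top=e^\top+f^\top, \label{ax:dom}\\
\tp^\top=\tp,\qquad e^\bot e=0,\qquad e^\bot+e^\top=1,\qquad e^{\bot\top}=e^\bot, \label{ax:neg}\\
e\le e\,e^\cod,\quad (ef)^\cod=(e^\cod f)^\cod,\quad e^\cod\le 1,\quad 0^\cod=0,\quad (e+f)^\cod=e^\cod+f^\cod, \label{ax:cod}\\
e^{\top\cod}=e^\top,\qquad e^{\cod\top}=e^\cod, \label{ax:compat}\\
(e+f)^\cv=e^\cv+f^\cv,\quad (ef)^\cv=f^\cv e^\cv,\quad e^{\cv\cv}=e,\quad e^\top\le e\,e^\cv . \label{ax:conv}
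\end{gather}
\end{definition}

Hypotheses are not closed under substitution. The axioms \eqref{ax:dom} are those of \cite{DS2011}. Hence $e\equiv_{\dKA,\Delta}f$ holds exactly when the quasi-equation $\bigwedge\Delta\Rightarrow e=f$ holds in all Kleene algebras with domain.

Until Section \ref{sec:fragments}, $\K$ and $\Delta$ are fixed and $\bK$ is the quotient algebra. We use an expression as a name for its class, so that $e\le f$ is a statement about $\bK$. A \emph{test} is an element $p\in\bK$ with $p^\top=p$.

\begin{proposition}\label{prop:basic}
The following hold in $\bK$, as far as the operators are present.
\begin{enumerate}
\item Tests are idempotent, lie below $1$, and are closed under $+$ and $\cdot$. Every formula is a test.
\item Domain is monotone, $x=x^\top x$, and $(px)^\top=p\,x^\top$ for tests $p$. Codomain is monotone, $x=x\,x^\cod$, and $(xp)^\cod=x^\cod p$ and $p^\cod=p$ for tests $p$.
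\item $e^\bot e^\top=0$.
\item Converse is monotone, commutes with $^*$, and fixes every test.
\end{enumerate}
\end{proposition}
\begin{proof}
These facts are routine, and most are in \cite{DS2011}. A proof is given in Sect.~\ref{a:basic}.
\end{proof}

Thus $e^\bot$ is the unique complement of $e^\top$ in the distributive lattice of tests. The antidomain axioms of \cite{Sedlar2023b} follow from this, and they imply \eqref{ax:dom} and \eqref{ax:neg} by \cite[Prop.~1]{Sedlar2023b}. So $\equiv_{\aKAT,\emptyset}$ is the equational theory studied there.

An expression is \emph{normal} if converse is applied in it only to letters of $\Sigma$. By Proposition \ref{prop:basic}, the axioms turn every expression into a normal one, and every formula into a normal formula. We therefore assume that the expressions and hypotheses under discussion are normal. An \emph{action} is a letter $\ta\in\Sigma$ or, if $\K$ has converse, an expression $\ta^\cv$. For $b=\ta^\cv$ we read $b^\cv$ as $\ta$. Every normal expression is a regular expression over actions and parameters. We write $\RE(\Gamma)$ for the regular expressions over the actions and a set $\Gamma$ of parameters.

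We use the following results on Kleene algebra.

\begin{theorem}[Kozen \cite{Kozen1994}]\label{thm:kozen}
If the language of one regular expression is included in that of another, then the corresponding inequality holds in every Kleene algebra, under every interpretation of the letters. The square matrices of a given size over a Kleene algebra form a Kleene algebra. In every Kleene algebra, $xy=yz$ implies $x^*y=yz^*$.
\end{theorem}

\section{Relational models}\label{sec:models}

Here we recall the relational semantics and restate it in terms of paths and automata.

\begin{definition}
A \emph{relational model} $M$ consists of a set of states, a binary relation $\mathsf{rel}(\ta)$ for each $\ta\in\Sigma$, and a set of states $\mathsf{sat}(\tp)$ for each $\tp\in\Pi$. We let $\sem{\ta}_M=\mathsf{rel}(\ta)$, and $\sem{\tp}_M$ is the identity on $\mathsf{sat}(\tp)$. The symbols $0,1,+,\cdot,{}^*,{}^\cv$ denote the empty relation, the identity, union, composition, reflexive transitive closure and converse. The relations $\sem{e^\top}_M$, $\sem{e^\bot}_M$ and $\sem{e^\cod}_M$ are the identities on the domain of $\sem{e}_M$, on the complement of this domain, and on the range of $\sem{e}_M$.
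\end{definition}

A formula $\phi$ \emph{holds} at $x$ if $(x,x)\in\sem{\phi}_M$. We call $M$ a \emph{model of} $\Delta$ if $\sem{\phi}_M\subseteq\sem{\psi}_M$ for all $\phi\le\psi$ in $\Delta$. All the axioms are true of relations, which gives:

\begin{lemma}[Soundness]\label{lem:sound}
If $e\le f$, then $\sem{e}_M\subseteq\sem{f}_M$ for every model $M$ of $\Delta$.
\end{lemma}

A \emph{path} in $M$ is a sequence $x_0b_1x_1\dots b_nx_n$, with $n\ge0$, where the $b_m$ are actions and $(x_{m-1},x_m)\in\sem{b_m}_M$. We define when a path \emph{matches} a normal expression. An action $b$ is matched by the paths $xby$. A parameter, or one of $0,1$, is matched by the one-state paths at which it holds. Sum, product and star are interpreted by union, by joining paths at a common endpoint, and by iterating this. Then $\sem{e}_M$ is the set of pairs of endpoints of the paths that match $e$.

An \emph{automaton} $\cA$ is a finite graph whose transitions $s\xto{\ell}t$ are labelled by actions, parameters or $1$. Let $\cA_{st}$ be the $(s,t)$ entry of the star of its transition matrix. This is a regular expression for the words leading from $s$ to $t$. By Theorem \ref{thm:kozen}, $(\cA_{st})$ is the least matrix $B$ over $\bK$ such that
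\begin{equation}\label{eq:least}
1\le B_{ss},\qquad B_{st}B_{tu}\le B_{su},\qquad \ell\le B_{st}\ \text{ whenever } s\xto{\ell}t .
\end{equation}
A \emph{run} on a path is a sequence of consecutive transitions that reads the actions of the path in order, and whose other labels hold at the current state. A path matches $\cA_{st}$ iff there is a run on it from $s$ to $t$.

For each normal $g$ we fix \emph{the automaton of} $g$. It has states $\iota$ and $o$ such that $\cA_{\iota o}$ and $g$ denote the same regular language, and its labels other than $1$ are letters of the regular expression $g$.

\section{Lattices of tests}\label{sec:lattices}

In this section we decompose elements of a Kleene algebra along a finite lattice of tests. Only the axioms of Kleene algebra are used.

Let $D$ be a finite subset of a Kleene algebra that contains $0$ and $1$, is closed under $+$ and $\cdot$, and consists of idempotents below $1$. Then $D$ is a distributive lattice with meet $\cdot$, because $pq\le p,q$, and $r\le p,q$ implies $r=rr\le pq$. For $p\in D$ put
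\[ p^-=\sum\{q\in D\mid q<p\}. \]
We call $p$ \emph{prime} if $p^-\ne p$. The letters $G,H,I$ range over primes, and $p,q,r$ range over $D$. Primes are nonzero, the primes below $G^-$ are those strictly below $G$, and every $p$ is the sum of the primes below it. Moreover,
\begin{equation}\label{eq:prime}
G\not\le p\implies Gp\le G^-,\qquad\quad G\le p+q\implies G\le p\ \text{ or }\ G\le q .
\end{equation}
The first implication holds because $Gp<G$. The second follows from the first and $G=Gp+Gq$.

\begin{definition}
A pair of primes $(G,H)$ is an \emph{$x$-edge} if
\[ GxH\not\le G^-xH+GxH^- . \]
\end{definition}

If $D$ is Boolean, the primes are its atoms, $G^-=0$, and this is the familiar condition $GxH\neq0$.

\begin{definition}
A matrix $X$ indexed by pairs of primes \emph{resolves} an element $x$ if, for all $G,H$ and all $p,q$,
\begin{align}
G\,X_{GH}&=G\,X_{GH}\,H, \tag{R1}\\
p\,x\,q&=\sum_{G\le p,\ H\le q}G\,X_{GH}. \tag{R2}
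\end{align}
\end{definition}

From (R2) we get $GX_{GH}\le GxH$ and, for every prime $I$,
\begin{equation}\label{eq:split}
pxI=\sum_{G\le p}GX_{GI}+pxI^-,\qquad\quad Ixq=\sum_{H\le q}IX_{IH}+I^-xq .
\end{equation}

\begin{lemma}\label{lem:base}
Every element $x$ is resolved by the matrix that has $GxH$ at each $x$-edge $(G,H)$ and $0$ elsewhere. Every $r\in D$ is resolved by the matrix that has $1$ at $(G,G)$ for $G\le r$ and $0$ elsewhere.
\end{lemma}
\begin{proof}
Condition (R1) is clear in both cases. For the first matrix, let $S$ be the right side of (R2). Clearly $S\le pxq$. For the converse we show $GxH\le S$ for all $G\le p$ and $H\le q$, by induction on $(G,H)$ in the product order. If $(G,H)$ is an $x$-edge, then $GxH$ is a summand of $S$. Otherwise $GxH\le\sum_{G'<G}G'xH+\sum_{H'<H}GxH'$, and the induction hypothesis applies. For the second matrix, (R2) says that $prq$ is the sum of the primes below it.
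\end{proof}

\begin{lemma}\label{lem:product}
If $X$ resolves $x$ and $Y$ resolves $y$, then $X+Y$ resolves $x+y$ and $XY$ resolves $xy$.
\end{lemma}
\begin{proof}
The claim about sums is immediate. By (R1) for $X$ we have $GX_{GI}Y_{IH}=(GX_{GI})(IY_{IH})$. This gives (R1) for $XY$. It also gives $S\le pxyq$, where $S$ is the right side of (R2) for $XY$.

Since $1$ is the sum of all primes, it remains to prove $pxIyq\le S$ for each $I$. We use induction on $I$. Put $u=\sum_{G\le p}GX_{GI}$ and $v=\sum_{H\le q}IY_{IH}$, so that $u\le px$, $v\le yq$ and $uv\le S$. By \eqref{eq:split},
\[ pxIyq=(u+pxI^-)(v+I^-yq)\le uv+pxI^-yq . \]
The last term is below $S$ by the induction hypothesis.
\end{proof}

For the star we admit intermediate guards one at a time, starting with the strongest. The next lemma is one step of this process. Its assumption expresses that all guards stronger than $I$ have already been admitted.

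\begin{lemma}\label{lem:step}
Suppose that $Y$ resolves $y$ and that $yI^-y\le y$. Then $y(Iy)^*$ is resolved by the matrix
\[ Z_{GH}=Y_{GH}+Y_{GI}\,Y_{II}^*\,Y_{IH}. \]
\end{lemma}
\begin{proof}
Put
\[ z=IY_{II},\qquad u_p=\sum_{G\le p}GY_{GI},\qquad v_q=\sum_{H\le q}IY_{IH}. \]
Then $z\le IyI$, and \eqref{eq:split} reads $pyI=u_p+pyI^-$ and $Iyq=v_q+I^-yq$. By (R1) we have $zI=z=IY_{II}$, hence $z^*I=IY_{II}^*$ by Theorem \ref{thm:kozen}. Using (R1) again,
\[ GY_{GI}Y_{II}^*Y_{IH}=GY_{GI}\,I\,Y_{II}^*Y_{IH}=(GY_{GI})\,z^*\,(IY_{IH}). \]
This proves (R1) for $Z$ and turns (R2) into
\begin{equation}\label{eq:goal}
py(Iy)^*q=pyq+u_pz^*v_q .
\end{equation}
The inequality $\ge$ follows from $u_p\le py$, $z\le Iy$ and $v_q\le Iyq$. For the other one we first show, for all $p$ and $q$, that
\begin{align}
pyIz^*&\le pyI^-+u_pz^*, \label{eq:left}\\
z^*Iyq&\le I^-yq+z^*v_q. \label{eq:right}
\end{align}
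Let $R$ be the right side of \eqref{eq:left}. We have $pyI\le R$. We also have $Rz\le R$, since $pyI^-z\le pyI^-yI\le pyI$. So \eqref{eq:left} follows by \eqref{eq:induction}. The proof of \eqref{eq:right} is symmetric and uses $zI^-yq\le IyI^-yq\le Iyq$.

Now let $w=y+yIz^*Iy$, and note that $yIy\le w$. We have
\[ v_I=z+\sum_{H<I}IY_{IH}\le zI+IyI^-. \]
Together with \eqref{eq:right} for $q=I$, this yields
\begin{align*}
wIy&=yIy+yI(z^*IyI)y\\
&\le yIy+(yI^-y)Iy+yIz^*zIy+yIz^*I(yI^-y)\ \le\ w .
\end{align*}
Hence $y(Iy)^*\le w$ by \eqref{eq:induction}. Finally,
\begin{align*}
pwq&=pyq+(pyIz^*)Iyq\\
&\le pyq+pyI^-yq+u_pz^*Iyq &&\text{by \eqref{eq:left}}\\
&\le pyq+u_pI^-yq+u_pz^*v_q &&\text{by $yI^-y\le y$ and \eqref{eq:right}}\\
&\le pyq+u_pz^*v_q &&\text{by $u_p\le py$ and $yI^-y\le y$.}
\end{align*}
This proves \eqref{eq:goal}.
\end{proof}

List the primes as $I_1,\dots,I_n$ so that $I_j<I_k$ implies $j<k$. For a matrix $X$, define $X^{(0)}=X$ and
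\[ X^{(k)}_{GH}=X^{(k-1)}_{GH}+X^{(k-1)}_{GI_k}\bigl(X^{(k-1)}_{I_kI_k}\bigr)^*X^{(k-1)}_{I_kH}. \]
Let $X^\star$ be the sum of $X^{(n)}$ and the identity matrix. This is the construction of McNaughton and Yamada \cite{MY1960}. If $X$ is a matrix of languages, then $X^\star=\bigcup_{m\ge0}X^m$.

\begin{proposition}\label{prop:closure}
If $X$ resolves $x$ and $Y$ resolves $y$, then $X+Y$, $XY$ and $X^\star$ resolve $x+y$, $xy$ and $x^*$, respectively.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:product}, only the star remains. Let $r_k=I_1+\dots+I_k$ and $x_k=x(r_kx)^*$. Then $x_0=x$ and $x_n=xx^*$. Since $I_k^-\le r_{k-1}$, we have $x_{k-1}I_k^-x_{k-1}\le x_{k-1}$. The identity $(u+v)^*=u^*(vu^*)^*$ gives $x_k=x_{k-1}(I_kx_{k-1})^*$. By Lemma \ref{lem:step} and induction on $k$, the matrix $X^{(k)}$ resolves $x_k$. The identity matrix resolves $1$, so $X^\star$ resolves $1+xx^*=x^*$.
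\end{proof}

\section{Language completeness}\label{sec:language}

We now return to $\bK$ and use Proposition \ref{prop:closure} to reduce inequalities to inclusions between guarded languages. In this section, $D$ is a finite set of tests that contains $0,1$ and is closed under $+$ and $\cdot$, and $\Gamma$ is a set of parameters that lie in $D$.

\begin{definition}
The \emph{canonical model} $C(D)$ has the primes of $D$ as states. The relation $\mathsf{rel}(\ta)$ is the set of $\ta$-edges, and $\mathsf{sat}(\tp)=\{G\mid G\le\tp\}$ (or $\emptyset$, if $\K$ has no propositional letters). A \emph{guarded string} is a path in $C(D)$.
\end{definition}

By Proposition \ref{prop:basic}(4), $(G,H)$ is an $\ta^\cv$-edge iff $(H,G)$ is an $\ta$-edge. So a guarded string is a sequence $G_0b_1G_1\dots b_nG_n$ in which each $(G_{m-1},G_m)$ is a $b_m$-edge.

\begin{definition}
The \emph{guarded language} $[e]_D$ of $e\in\RE(\Gamma)$ is defined like the set of paths of $C(D)$ matching $e$, except that $[\phi]_D=\{G\mid G\le\phi\}$ for $\phi\in\Gamma$.
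\end{definition}

Let $\Omega$ be the alphabet of triples $(G,b,H)$ such that $(G,H)$ is a $b$-edge. The \emph{code} of a guarded string is the word over $\Omega$ that lists its steps. We interpret the letter $(G,b,H)$ in $\bK$ as $GbH$.

\begin{lemma}\label{lem:matrix}
For each $e\in\RE(\Gamma)$ there is a matrix $N(e)$ of regular expressions over $\Omega$ such that
\begin{enumerate}
\item $N(e)_{GH}$ denotes the set of codes of the strings in $[e]_D$ that lead from $G$ to $H$;
\item the interpretation of $N(e)$ in $\bK$ resolves $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an action $b$, let $N(b)$ have the letter $(G,b,H)$ at each $b$-edge $(G,H)$ and $0$ elsewhere. For $\phi\in\Gamma\cup\{0,1\}$, let $N(\phi)$ have $1$ at $(G,G)$ for $G\le\phi$ and $0$ elsewhere. Put $N(e+f)=N(e)+N(f)$, $N(ef)=N(e)N(f)$ and $N(e^*)=N(e)^\star$. The first claim follows by induction, since joining two strings concatenates their codes. The second follows from Lemma \ref{lem:base} and Proposition \ref{prop:closure}.
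\end{proof}

\begin{lemma}\label{lem:witness}
Let $g\in\RE(\Gamma)$. If $G\le g^\top$, then some string in $[g]_D$ begins with $G$. If $G\le g^\cod$, then some string in $[g]_D$ ends with $G$.
\end{lemma}
\begin{proof}
Suppose that $G\le g^\top$ and that no string in $[g]_D$ begins with $G$. Then each entry in row $G$ of $N(g)$ denotes the empty language, and so it equals $0$ in $\bK$. By \eqref{eq:split} with $q=1$, we get $Gg=G^-g$. Therefore
\[ G=Gg^\top=(Gg)^\top=(G^-g)^\top=G^-g^\top\le G^-, \]
which is impossible for a prime. For codomain, use column $G$ to obtain $gG=gG^-$ and argue in the same way.
\end{proof}

\begin{theorem}[Language completeness]\label{thm:LC}
For $e,f\in\RE(\Gamma)$, if $[e]_D\subseteq[f]_D$, then $e\le f$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:matrix}(1) and Theorem \ref{thm:kozen}, we have $N(e)_{GH}\le N(f)_{GH}$ in $\bK$ for all $G,H$. By Lemma \ref{lem:matrix}(2) and (R2) with $p=q=1$,
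\[ e=\sum_{G,H}G\,N(e)_{GH}\le\sum_{G,H}G\,N(f)_{GH}=f. \qedhere \]
\end{proof}

\section{Relational completeness}\label{sec:relational}

This section chooses $D$ so that the guards record what is true in a model. This gives completeness for the eight systems without converse. The definitions and Lemma \ref{lem:truth} apply to all twelve systems.

Let $E$ be a finite set of normal expressions that contains both sides of every hypothesis in $\Delta$. Let $\Gamma(E)$ consist of the parameters that are subexpressions of members of $E$, together with $g^\top$ for every such parameter of the form $g^\bot$. Let $D(E)$ be generated under $+$ and $\cdot$ by $0$, $1$, the members of $\Gamma(E)$, and the tests
\[ (\cA_{so})^\top\ \text{ for } g^\top\in\Gamma(E),\qquad\quad (\cA_{\iota s})^\cod\ \text{ for } g^\cod\in\Gamma(E), \]
where $\cA$ is the automaton of $g$ and $s$ is any of its states. As a finitely generated distributive lattice, $D(E)$ is finite. We write $\Gamma$ and $D$ for $\Gamma(E)$ and $D(E)$.

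\begin{definition}
An \emph{$E$-labelling} of a relational model $M$ is a map $\lambda$ from its states to the primes of $D$ with the following properties.
\begin{itemize}
\item[(L1)] For $\tp\in\Gamma$, we have $x\in\mathsf{sat}(\tp)$ iff $\lambda(x)\le\tp$.
\item[(L2)] If $(x,y)\in\mathsf{rel}(\ta)$, then $(\lambda(x),\lambda(y))$ is an $\ta$-edge. Thus $\lambda$ maps each path $\pi$ to a guarded string $\lambda(\pi)$.
\item[(L3)] If $g^\top\in\Gamma$ and $\lambda(x)\le g^\top$, then $\lambda(\pi)\in[g]_D$ for some path $\pi$ that begins at $x$. If $g^\cod\in\Gamma$ and $\lambda(x)\le g^\cod$, then $\lambda(\pi)\in[g]_D$ for some path $\pi$ that ends at $x$.
\end{itemize}
\end{definition}

By Lemma \ref{lem:witness}, the identity map is an $E$-labelling of $C(D)$.

\begin{lemma}\label{lem:truth}
Let $\lambda$ be an $E$-labelling of $M$. Then
\begin{enumerate}
\item a parameter $\phi\in\Gamma$ holds at $x$ iff $\lambda(x)\le\phi$;
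\item a path $\pi$ matches $g\in\RE(\Gamma)$ iff $\lambda(\pi)\in[g]_D$;
\item $M$ is a model of $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) holds for the parameters that are letters of $g$, then (2) holds for $g$, by induction on its regular structure. We prove (1) by induction on $\phi$, treating $g^\top$ before $g^\bot$. The case $\phi=\tp$ is (L1).

Let $\phi=g^\top$. If $\lambda(x)\le g^\top$, then $\phi$ holds at $x$ by (L3) and (2) for $g$. Conversely, suppose that a path $\pi$ from $x$ matches $g$. Take a run on $\pi$ from $\iota$ to $o$ in the automaton $\cA$ of $g$, and put $d_s=(\cA_{so})^\top\in D$. Then $d_o=1$ and $d_\iota=g^\top$, and each transition $s\xto{\ell}t$ satisfies
\[ (\ell\,d_t)^\top=(\ell\,\cA_{to})^\top\le d_s . \]
We show, going backwards along the run, that $\lambda(y)\le d_s$ whenever the run is at $y$ in state $s$. This is trivial at the end. Consider a transition $s\xto{\ell}t$ of the run, where the current label changes from $G$ to $H$ and $H\le d_t$.

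If $\ell$ is a parameter or $1$, then $G=H$, and $G\le\ell$ by the induction hypothesis on parameters. So $G\le\ell d_t=(\ell d_t)^\top\le d_s$. If $\ell$ is an action, then $\ell H=(\ell H)^\top\ell H\le d_s\ell H$. If $G\not\le d_s$, then \eqref{eq:prime} gives $G\ell H\le Gd_s\ell H\le G^-\ell H$, although $(G,H)$ is an $\ell$-edge. So again $G\le d_s$. At the start of the run we obtain $\lambda(x)\le g^\top$.

The case $\phi=g^\cod$ is the mirror image: go forwards along the run and use the tests $(\cA_{\iota s})^\cod$. For $\phi=g^\bot$, note that every prime is below exactly one of $g^\top$ and $g^\bot$, by \eqref{ax:neg}, \eqref{eq:prime} and Proposition \ref{prop:basic}(3).

By \eqref{eq:prime}, claim (1) extends to all formulas built from $\Gamma$. These include both sides of each hypothesis, and the hypotheses hold in $\bK$. This proves (3).
\end{proof}

\begin{theorem}[Relational completeness]\label{thm:RC}
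Let $\K$ be one of $\dKA$, $\dKAT$, $\aKA$, $\aKAT$, with or without codomain, and let $\Delta$ be a finite set of hypotheses. Let $E$ consist of $e$, $f$ and the sides of the hypotheses. The following are equivalent:
\begin{enumerate}
\item $e\equiv_{\K,\Delta}f$;
\item $\sem{e}_M=\sem{f}_M$ for all models $M$ of $\Delta$;
\item $\sem{e}_M=\sem{f}_M$ for all finite models $M$ of $\Delta$;
\item $[e]_{D(E)}=[f]_{D(E)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:sound} gives (1)$\Rightarrow$(2), the implication (2)$\Rightarrow$(3) is trivial, and Theorem \ref{thm:LC} gives (4)$\Rightarrow$(1). Assume (3) and let $w=G_0\ta_1G_1\dots\ta_nG_n\in[e]_D$. By symmetry it suffices to show $w\in[f]_D$.

Build $M$ from two disjoint copies $C^{\mathrm{in}}$ and $C^{\mathrm{out}}$ of $C(D)$ and new states $0,\dots,n$. Label the copies of a prime by that prime, and label $m$ by $G_m$. Add an $\ta_m$-arrow from $m-1$ to $m$. For each $\ta$-edge $(G,G_m)$, add an $\ta$-arrow from the copy of $G$ in $C^{\mathrm{in}}$ to $m$. For each $\ta$-edge $(G_m,H)$, add an $\ta$-arrow from $m$ to the copy of $H$ in $C^{\mathrm{out}}$. Define $\mathsf{sat}$ so that (L1) holds.

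Condition (L2) is clear. Every guarded string that begins with the label of a state $x$ is the image of a path from $x$: stay in $C^{\mathrm{in}}$ if $x$ lies there, and otherwise continue in $C^{\mathrm{out}}$. Symmetrically, every guarded string that ends with the label of $x$ is the image of a path to $x$. So (L3) follows from Lemma \ref{lem:witness}, and $M$ is a finite model of $\Delta$ by Lemma \ref{lem:truth}.

No arrow enters $C^{\mathrm{in}}$ from outside, and no arrow leaves $C^{\mathrm{out}}$. Hence there is exactly one path from $0$ to $n$, and its image is $w$. By Lemma \ref{lem:truth}, $(0,n)\in\sem{e}_M=\sem{f}_M$. So this path matches $f$, and $w\in[f]_D$.
\end{proof}

\section{Converse}\label{sec:converse}

Throughout this section $\K$ has converse. A path matching $f$ can now leave the guarded string and come back, so the last step of the preceding proof fails. We replace such detours by tests, and then show that a bounded nesting of these tests is enough.

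Fix a normal expression $f$. Let $\cA^0$ be its automaton, with state set $Q$. We define automata $\cA^j$ on the same states. Given $\cA^j$, let $\cB^j$ have the states $Q\times Q$ and the following transitions, where $b$ is an action, $\phi$ is a parameter or $1$, and the conditions refer to $\cA^j$:
\begin{align*}
(s,t)&\xto{b}(s',t') &&\text{if } s\xto{b}s' \text{ and } t'\xto{b^\cv}t,\\
(s,t)&\xto{\phi}(s',t) &&\text{if } s\xto{\phi}s',\\
(s,t)&\xto{\phi}(s,t') &&\text{if } t'\xto{\phi}t .
\end{align*}
We obtain $\cA^{j+1}$ from $\cA^j$ by adding, for all $s,t,u\in Q$, a transition from $s$ to $t$ labelled $\bigl(\cB^j_{(s,t)(u,u)}\bigr)^\top$. Put $f_j=\cA^j_{\iota o}$.

\begin{lemma}\label{lem:fj}
$f_j\le f$ for every $j$.
\end{lemma}
\begin{proof}
Consider the two matrices whose entries at $((s,t),(s',t'))$ are $\cA^j_{ss'}$ and $(\cA^j_{t't})^\cv$, respectively. Both satisfy \eqref{eq:least} for $\cB^j$, because $\phi^\cv=\phi\le1$ for formulas $\phi$. So $g=\cB^j_{(s,t)(u,u)}$ satisfies $g\le\cA^j_{su}$ and $g^\cv\le\cA^j_{ut}$. By \eqref{ax:conv}, $g^\top\le gg^\cv\le\cA^j_{st}$. Thus the matrix $(\cA^j_{st})$ satisfies \eqref{eq:least} for $\cA^{j+1}$, and so $f_{j+1}\le f_j$. Finally, $f_0=f$ in $\bK$.
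\end{proof}

For a state $x$ of a relational model, let $L_j(x)$ be the set of pairs $(s,t)$ such that $\cA^j$ has a run from $s$ to $t$ on the one-state path $x$. This is a preorder on $Q$, and $L_j(x)\subseteq L_{j+1}(x)$.

A \emph{two-way $j$-run} over a path $\pi=x_0b_1\dots b_nx_n$ is a sequence of pairs in $\{0,\dots,n\}\times Q$ that proceeds by moves of three kinds:
\begin{align*}
\text{forward:}\quad &(m-1,s)\to(m,t) &&\text{if } s\xto{b_m}t \text{ in }\cA^0,\\
\text{backward:}\quad &(m,s)\to(m-1,t) &&\text{if } s\xto{b_m^\cv}t \text{ in }\cA^0,\\
\text{stationary:}\quad &(m,s)\to(m,t) &&\text{if } (s,t)\in L_j(x_m).
\end{align*}
Let $\pi[m,m']$ be the segment of $\pi$ from position $m$ to position $m'$. If $m'<m$, it is read backwards, with each action replaced by its converse. Put $c=2|Q|$.

\begin{lemma}\label{lem:line}
If there is a two-way $j$-run over $\pi$ from $(m,s)$ to $(m',t)$, then $\cA^{j+c}$ has a run from $s$ to $t$ on $\pi[m,m']$.
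\end{lemma}
\begin{proof}
The proof counts how often the run crosses each step of $\pi$; see Sect.~\ref{a:line}.
\end{proof}

\begin{theorem}[Completeness with converse]\label{thm:converse}
Let $\K$ be one of $\dKA^{\mathsf c}$, $\dKAT^{\mathsf c}$, $\aKA^{\mathsf c}$, $\aKAT^{\mathsf c}$, and let $\Delta$ be a finite set of hypotheses. Then $e\equiv_{\K,\Delta}f$ iff $\sem{e}_M=\sem{f}_M$ for all models $M$ of $\Delta$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:sound} and symmetry, it suffices to assume $e\not\le f$ and to find a model $T$ of $\Delta$ with $\sem{e}_T\not\subseteq\sem{f}_T$. Let $E$ consist of $e$, $f$ and the sides of the hypotheses. Write $\Gamma=\Gamma(E)$, $D=D(E)$ and $D_j=D(E\cup\{f_j\})$. Note that $D\subseteq D_j$.

\emph{Step 1: one model for all $f_j$.} By Lemma \ref{lem:fj}, $e\not\le f_j$. By Theorem \ref{thm:LC} and Lemma \ref{lem:truth}, the model $C(D_j)$ has a path $w_j$ that matches $e$ but not $f_j$. Let $M$ be the disjoint union of the models $C(D_j)$.

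For a prime $x$ of $D_j$, let $\lambda(x)$ be the least element of $D$ above $x$. Then $x\le p$ iff $\lambda(x)\le p$, for all $p\in D$. By \eqref{eq:prime} we have $x\not\le\lambda(x)^-$, where $\lambda(x)^-$ is computed in $D$. Hence $\lambda(x)$ is a prime of $D$. Also, $x\,\lambda(x)^-\le x^-$, where $x^-$ is computed in $D_j$.

Let $x,y$ be primes of $D_j$ with labels $G,H$. If $G\ta H\le G^-\ta H+G\ta H^-$, then multiplying by $x$ on the left and by $y$ on the right gives $x\ta y\le x^-\ta y+x\ta y^-$. So $\lambda$ maps edges to edges, which is (L2). Condition (L1) is clear. For $g\in\RE(\Gamma)$, the map $\lambda$ sends $[g]_{D_j}$ into $[g]_D$, so (L3) follows from Lemma \ref{lem:witness} for $D_j$. Thus $\lambda$ is an $E$-labelling of $M$.

\emph{Step 2: choosing $j$.} The finite sets
\[ Z_j=\{(\lambda(x),R)\mid x \text{ is a state of } M \text{ and } L_j(x)\subseteq R\subseteq Q\times Q\} \]
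decrease with $j$. Fix $j$ such that $Z_j=Z_{j+c}$. Then for every state $x$ of $M$ there is a state $x^\sharp$ with
\begin{equation}\label{eq:sharp}
\lambda(x^\sharp)=\lambda(x)\qquad\text{and}\qquad L_{j+c}(x^\sharp)\subseteq L_j(x).
\end{equation}

\emph{Step 3: the model $T$.} We build a tree from copies of paths of $M$. Each node $v$ is created as a copy of a state $h(v)$. Start with a copy of $w_{j+c}$ on pairwise distinct nodes, called the \emph{trunk}. For each node $v$ and each $g^\top\in\Gamma$ with $\lambda(h(v))\le g^\top$, use (L3) to choose a path $\pi$ in $M$ that begins at $h(v)^\sharp$ and has $\lambda(\pi)\in[g]_D$. Attach a copy of $\pi$ whose first node is $v$ and whose other nodes are new and distinct. Treat the new nodes in the same way, and continue indefinitely.

A copied step $v\,\ta\,v'$ puts $(v,v')$ in $\mathsf{rel}(\ta)$, and a copied step $v\,\ta^\cv v'$ puts $(v',v)$ in $\mathsf{rel}(\ta)$. A node $v$ satisfies the same propositional letters as $h(v)$. By \eqref{eq:sharp}, $\lambda\circ h$ is an $E$-labelling of the resulting model $T$. Apply Lemma \ref{lem:truth} to $T$ and to $M$. It shows that $T$ is a model of $\Delta$, that the trunk matches $e$, and that each member of $\Gamma$ has the same truth value at $v$, at $h(v)$ and at $h(v)^\sharp$.

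\emph{Step 4: detours.} Let $T_v$ consist of $v$, the copies attached at $v$, and everything subsequently attached beyond their new nodes. We claim:
\begin{quote}
If $\cA^0$ has a run from $s$ to $t$ on a path from $v$ to $v$ inside $T_v$, then $(s,t)\in L_j(h(v))$.
\end{quote}
We use induction on the length of the path. The parameters labelling $\cA^0$ lie in $\Gamma$, so for length $0$ we have $(s,t)\in L_0(h(v))$. If the path visits $v$ in its interior, we cut it there and use transitivity.

Otherwise the path stays within one copy attached at $v$, say of $\pi$, and the subtrees $T_{v'}$ of the new nodes $v'$ of this copy. Each maximal portion of the run inside one such $T_{v'}$ begins and ends at $v'$ and is on a shorter path. By the induction hypothesis it can be replaced by a stationary move. Transitions taken at $v$ without moving are also available at $h(v)^\sharp$. The remaining transitions are forward and backward moves along $\pi$. So there is a two-way $j$-run over $\pi$ from $(0,s)$ to $(0,t)$. Lemma \ref{lem:line} and \eqref{eq:sharp} give $(s,t)\in L_{j+c}(h(v)^\sharp)\subseteq L_j(h(v))$, as claimed.

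\emph{Step 5: conclusion.} The pair of endpoints of the trunk lies in $\sem{e}_T$. Suppose that it also lies in $\sem{f}_T$. Then $\cA^0$ has a run from $\iota$ to $o$ on some path of $T$ from the first node of the trunk to the last. By Step 4, its maximal portions inside the subtrees $T_v$, for $v$ on the trunk, can be replaced by stationary moves. This gives a two-way $j$-run over $w_{j+c}$ from the first position to the last. By Lemma \ref{lem:line}, $w_{j+c}$ matches $f_{j+c}$, contrary to its choice.
\end{proof}

\section{Fragments and complexity}\label{sec:fragments}

We collect some consequences of Theorems \ref{thm:RC} and \ref{thm:converse}.

\begin{theorem}[Conservativity]\label{thm:conservative}
If $e$, $f$ and $\Delta$ belong to the languages of two of the twelve systems $\K$ and $\K'$, then $e\equiv_{\K,\Delta}f$ iff $e\equiv_{\K',\Delta}f$.
\end{theorem}
\begin{proof}
Both statements say that $e$ and $f$ agree in all models of $\Delta$.
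\end{proof}

In particular, the theories that \cite{Sedlar2023b} defines for $\dKA$ and $\dKAT$ by restricting $\aKAT$ are generated by the axioms of those systems. Theorem \ref{thm:RC} also shows that Kleene algebras with domain satisfy the same equations as the relational ones, so the two classes have the same free algebras. McLean \cite{McLean2020} identified the free algebras of the relational class as algebras of regular sets of reduced pointed labelled rooted trees. These are therefore the free Kleene algebras with domain.

Next we eliminate assumptions $h=0$. Such an assumption is equivalent to the hypothesis $h^\top\le0$, and finitely many of them can be summed into one. The argument adapts the one known for $\KAT$ \cite{KozenSmith1997}.

\begin{theorem}\label{thm:elimination}
Let $\K$ be one of $\dKA$, $\dKAT$, $\aKA$, $\aKAT$, with or without converse. Let $u$ be the star of the sum of the action letters occurring in $e,f,h$ and, if $\K$ has converse, of their converses. Then
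\[ e\equiv_{\K,\{h^\top\le0\}}f\quad\iff\quad e+(uh)^\top u\ \equiv_{\K,\emptyset}\ f+(uh)^\top u . \]
\end{theorem}
\begin{proof}
The hypothesis implies $(uh)^\top u=0$, which gives the direction from right to left. Assume the left side. Let $M$ be any model and let $(x,y)\in\sem{e}_M$. Then $(x,y)\in\sem{u}_M$. If $(uh)^\top$ holds at $x$, then $(x,y)\in\sem{(uh)^\top u}_M$.

Otherwise, restrict $M$ to the states reachable from $x$ by $u$, obtaining $M'$. By induction, for every $\K$-expression $g$ over the action letters of $u$, the relation $\sem{g}_{M'}$ consists of the pairs in $\sem{g}_M$ that begin in $M'$. Hence $\sem{h}_{M'}=\emptyset$. Lemma \ref{lem:sound} now gives $(x,y)\in\sem{f}_{M'}\subseteq\sem{f}_M$. By symmetry, the equation on the right is valid in all models, and so it is derivable.
\end{proof}

Completeness also transfers known bounds for relational validity to derivability. We use Nakamura's theorem that the equational theory of relational Kleene algebra with graph loop, the full relation, Boolean tests, converse and nominals is $\PSPACE$-complete \cite{Nakamura2026a}. Domain and codomain are definable in that language with linear overhead.

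\begin{theorem}\label{thm:complexity}
Consider the problem of deciding $e\equiv_{\K,\Delta}f$, given $e$, $f$ and $\Delta$.
\begin{enumerate}
\item For $\dKA$ and $\dKAT$, also with codomain or converse, the problem is $\PSPACE$-complete if $\Delta$ is empty, or if all hypotheses have the form $h^\top\le0$.
\item For each of the twelve systems, the unrestricted problem is $\EXPTIME$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
By completeness we may argue about relational models.

(1) Sum the hypotheses into one, and let $U$ denote the full relation. Then $e=f$ holds in all models of $h=0$ iff $e+UhU=f+UhU$ holds in all models. So the upper bound follows from \cite{Nakamura2026a}. Equivalence of regular expressions is already $\PSPACE$-hard \cite{MS1972}.

(2) Expressions translate linearly into programs of $\PDL$ with converse, and formulas into its formulas. Let $u$ be the star of the sum of the action letters in the input and their converses, and let $\mathtt q$ be a new propositional letter. Then $e=f$ holds in all models of $\Delta$ iff
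\[ [u]\bigwedge_{(\phi\le\psi)\in\Delta}(\phi\to\psi)\ \to\ \bigl(\langle e\rangle\mathtt q\leftrightarrow\langle f\rangle\mathtt q\bigr) \]
is valid. For one direction, restrict a model to the $u$-reachable states. For the other, let $\mathtt q$ hold at a single state. Validity in $\PDL$ with converse is in $\EXPTIME$ \cite{Vardi1985}.

For hardness we reduce equivalence of $\aKA$-expressions, which is $\EXPTIME$-hard \cite{Sedlar2023a,Sedlar2023b}. Replace an innermost subexpression of the form $g^\bot$ by $\tb^\top$, for a new letter $\tb$, and add the hypotheses $\tb^\top g^\top\le0$ and $1\le\tb^\top+g^\top$. They force $\tb^\top$ to denote the same relation as $g^\bot$, and every model can be made to satisfy them by reinterpreting $\tb$. Repeating this gives an equivalent instance of polynomial size in the language of $\dKA$, which all twelve systems contain.
\end{proof}

\section{Conclusion}

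We have shown that reasoning about dynamic tests does not need negation. The domain axioms are complete for relations by themselves. They remain complete under finitely many hypotheses between tests, and together with the axioms for Boolean tests, antidomain, codomain or converse.

Neither restriction on the hypotheses can simply be dropped. With arbitrary equations as hypotheses, relational consequence is $\Pi^1_1$-complete already for $\KA$ \cite{HardinKozen2003}, whereas derivability is recursively enumerable. Also, the infinite set of hypotheses $(\ta^n\tb)^\top\le0$, for $n\ge0$, entails $\ta^*\tb=0$ over relations, but no finite subset of it does.

We leave three questions open. First, do finite models suffice in Theorem \ref{thm:converse}? Second, Lemma \ref{lem:step} uses both induction rules \eqref{eq:induction}; for which systems is one of them enough? Third, can the method be extended to the graph loop operator, whose finite axiomatizability is posed as a problem in \cite{Nakamura2026a}?

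\appendix
\section{Technical appendix}

\subsection{Proof of Proposition \ref{prop:basic}}\label{a:basic}

By \eqref{ax:dom}, domain is monotone, $x=x^\top x$, and $x^{\top\top}=(1\cdot x^\top)^\top=x^\top$. So every $x^\top$ is a test, and every test $p$ satisfies $p\le1$ and $p=p^\top p=pp$. If $x\le1$, then $x=x^\top x\le x^\top$. In particular, $1$ is a test. By \eqref{ax:dom}, so are $0$ and sums of tests.

For tests $p,q$, monotonicity gives $(pq)^\top\le p$ and $(pq)^\top\le q$. Hence
\[ (pq)^\top=(pq)^\top(pq)^\top\le pq\le(pq)^\top, \]
so $pq$ is a test. It follows that $(px)^\top=(px^\top)^\top=px^\top$. All parameters are tests by \eqref{ax:neg} and \eqref{ax:compat}, and therefore so are all formulas. By \eqref{ax:compat}, domain and codomain have the same fixed points, so the claims about codomain follow by symmetry. This proves (1) and (2).

For (3), we have $e^\bot e^\top=(e^\bot e)^\top=0^\top=0$.

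For (4), converse is an involution that preserves sums and reverses products. So it is monotone and fixes $0$ and $1$. It commutes with the star because $x^*$ is the least $y$ with $1+x+yy\le y$. A test $p$ satisfies $p=p^\top\le pp^\cv\le p^\cv$, and applying converse gives $p^\cv\le p$. \qed

\subsection{Proof of Lemma \ref{lem:line}}\label{a:line}

The definition of $\cA^{i+1}$ has the following consequence.
\begin{itemize}
\item[$(*)$] If $\cA^i$ has a run from $s$ to $u$ on $\pi[m,l]$ and a run from $u$ to $t$ on $\pi[l,m]$, then $(s,t)\in L_{i+1}(x_m)$.
\end{itemize}
Indeed, the first run and the reverse of the second combine into a run of $\cB^i$ from $(s,t)$ to $(u,u)$ on $\pi[m,l]$. So the label $\bigl(\cB^i_{(s,t)(u,u)}\bigr)^\top$ holds at $x_m$.

A shortest two-way $j$-run between two given pairs repeats no pair. It therefore crosses each step of $\pi$ at most $|Q|$ times in each direction, and at most $c$ times in all. So it suffices to prove the following by induction on $k$: if a two-way $j$-run from $(m,s)$ to $(m',t)$ crosses each step at most $k$ times, then $\cA^{j+k}$ has a run from $s$ to $t$ on $\pi[m,m']$.

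If $k=0$, all moves are stationary, and $(s,t)\in L_j(x_m)$ because this relation is a preorder.

Let $k>0$, and suppose first that $m=m'$. Since $L_{j+k}(x_m)$ is a preorder containing $L_j(x_m)$, we may cut the run at every visit to position $m$ and consider only a piece that leaves $m$ and returns to it at the end for the first time. This piece stays on one side of $m$. Split it at a pair $(l,u)$ whose position $l$ is farthest from $m$. Each half crosses every step between $m$ and $l$, and crosses no other step. So each half crosses every step at most $k-1$ times. By the induction hypothesis, $\cA^{j+k-1}$ has the corresponding runs on $\pi[m,l]$ and on $\pi[l,m]$. By $(*)$, the first and last automaton states of the piece form a pair in $L_{j+k}(x_m)$.

Now suppose that $m<m'$; the case $m>m'$ is symmetric. Cut the run at its last visit to each of the positions $m,\dots,m'-1$. It then consists of runs from $l$ to $l$, for $l=m,\dots,m'$, separated by single forward moves. By the previous case, each of these runs can be replaced by a run of $\cA^{j+k}$ on the one-state path $x_l$. Together with the forward moves, these form a run on $\pi[m,m']$. \qed

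\end{document}
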